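\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\SES}{1\to N\to G\to F\to 1}

\begin{document}
\title{Euler products and finite extensions in subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finitely generated residually finite groups of polynomial subgroup growth whose subgroup or normal zeta function is a finite sum of Euler products. Besides the virtually nilpotent groups there is exactly one further family, for which we prove rationality of the abscissa of convergence and meromorphic continuation. We also show that a finite extension with infinite abelianization never changes the degree of subgroup growth, and that a finite extension raises it by at most $1/2$ unless some element acts as $-1$ on the rational abelianization. For finite extensions of nilpotent groups of class two we obtain an exact formula.
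\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $G$ be a finitely generated group with $a_n^{\leq}(G)$ subgroups and $a_n^\lhd(G)$ normal subgroups of index $n$. For $*\in\{\leq,\lhd\}$ put
\[\zeta_G^*(s)=\sum_{n\geq 1}a_n^*(G)n^{-s},\]
and let $\alpha_G^*$ be the abscissa of convergence. A missing superscript means $\leq$. The study of these series began with Grunewald, Segal and Smith \cite{GSS}. By a \emph{PSG-group} we mean an infinite, finitely generated, residually finite group with $\alpha_G<\infty$. Such a group is virtually soluble of finite rank \cite{LMS}. A \emph{$\tau$-group} is a finitely generated torsion-free nilpotent group.

Let $S:\SES$ be exact with $F$ finite. For $K\leq F$ with preimage $G_K$, let $\zeta_{S,K}(s)=\sum[G_K:U]^{-s}$, the sum being over the finite index subgroups $U$ with $UN=G_K$, and let $\alpha_{S,K}$ be its abscissa. Then
\begin{equation}\label{decomp}
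\zeta_G(s)=\sum_{K\leq F}[F:K]^{-s}\zeta_{S,K}(s),
\end{equation}
and $\zeta_G^\lhd(s)$ splits in the same way. Building on du Sautoy and Grunewald \cite{dSG} and on du Sautoy, McDermott and Smith \cite{dSMS}, Sulca \cite{Su1} proved the following when $N$ is a non-trivial $\tau$-group.
\begin{enumerate}[I.]
\item The series $\zeta_{S,K}(s)$ and their normal analogues are Euler products of cone integrals over $\Q$.
\item $\alpha_G^*$ is rational, and $\zeta_G^*(s)$ continues meromorphically to some half-plane $\Re(s)>\alpha_G^*-\delta$, with $\alpha_G^*$ as its only pole on the line $\Re(s)=\alpha_G^*$.
\item $\alpha_G^*\leq\alpha_N^*+1$, and $\alpha_G^*$ is determined by the $\Q$-Mal'cev completion of the sequence $S$.
\end{enumerate}
Invariance under base change was added in \cite{Su2}. The bound $\alpha_G\leq\alpha_N+1$ comes from \cite[Proposition 5.6.4]{LS}, and Shalev \cite{Sh} had proved its analogue for $\limsup\log a_n/\log n$.

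We have two aims: to find all PSG-groups for which a decomposition into Euler products exists, and to strengthen III. Recall that a \emph{cone integral} is an integral of $|f_0|_p^s|g_0|_p$ over a set $\{x\in\Z_p^m: v_p(f_i(x))\leq v_p(g_i(x)),\ 1\leq i\leq l\}$, where the $f_i,g_i$ are rational polynomials independent of $p$. In forming the Euler product, one divides each factor by its constant term and omits the factors with constant term zero. We allow an integer shift of $s$. By \cite{dSG}, a non-constant Euler product of cone integrals has the properties in II, and its abscissa is larger than that of each of its factors.

Call a Dirichlet series \emph{Eulerian} if it is a finite linear combination of series $m^{-s}\prod_pE_p(p^{-s})$ with $m\in\mathbb{N}$ and $E_p\in 1+T\mathbb{C}[[T]]$. Nothing else is assumed about the $E_p$. A \emph{dilation group} is a group
\[\Z[q,q^{-1}]^d\rtimes\langle z\rangle,\qquad d\geq1,\quad q\in\Q^\times\setminus\{\pm1\},\]
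in which $z$ acts as $qu$ with $u\in\GL_d(\Z)$ unipotent. Such a group is not virtually nilpotent. Our first result is

\begin{thm}\label{T1}
Let $G$ be a PSG-group.
\begin{enumerate}[I.]
\item $\zeta_G^\lhd(s)$ is Eulerian if and only if $G$ is virtually nilpotent.
\item $\zeta_G(s)$ is Eulerian if and only if $G$ is virtually nilpotent or virtually a dilation group.
\item If $G$ is virtually a dilation group then, for a suitable $S$, each $\zeta_{S,K}(s)$ is an Euler product which agrees with an Euler product of cone integrals at almost all primes. Moreover $\alpha_G$ is rational, and $\zeta_G(s)$ continues meromorphically to some half-plane $\Re(s)>\alpha_G-\delta$, with $\alpha_G$ as its only pole on the line $\Re(s)=\alpha_G$.
\end{enumerate}
\end{thm}

Groups whose zeta function is a single Euler product were studied by Puchta \cite{Pu}, and Gelman \cite{Ge} found such a product for the soluble Baumslag--Solitar groups. An Euler product of cone integrals converges in some half-plane, so Theorem \ref{T1} turns Sulca's theorem into a characterization.

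\begin{coro}
An infinite, finitely generated, residually finite group is virtually nilpotent if and only if both of its zeta functions are finite sums of terms $m^{-s}Z(s)$, with $Z(s)$ an Euler product of cone integrals.
\end{coro}

The next theorem is used for Theorem \ref{T1} and makes no assumption of nilpotency. We say that $S$ \emph{has an inversion} if some element of $F$ acts as $-1$ on $V=N^\ab\otimes\Q$. This is automatic when $V=0$.

\begin{thm}\label{T2}
Let $S:\SES$ be exact, with $G$ a PSG-group and $F$ finite.
\begin{enumerate}[I.]
\item If $G^\ab$ is infinite, then there are $C,M\in\mathbb{N}$ with $a_n(G)\leq Ca_{Mn}(N)$ for all $n$. In particular $\alpha_G=\alpha_N$.
\item If $S$ has no inversion, then $\alpha_G\leq\alpha_N+\frac12$.
\item $\alpha_G^\lhd\leq\alpha_N^\lhd$.
\end{enumerate}
\end{thm}

Thus $\alpha_G$ is a commensurability invariant among PSG-groups with infinite abelianization. The groups $\Z^d\rtimes\{\pm1\}$ show that the hypotheses in I and II cannot be dropped. Part III is a simple observation in the spirit of \cite[Section 1.3]{LS}.

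In case I we have $|F|^{-s}\zeta_N(s)\leq\zeta_G(s)\leq CM^s\zeta_N(s)$ for real $s$. With \cite[Theorem B]{Su2} this gives

\begin{coro}
If $N$ is a $\tau$-group and $G^\ab$ is infinite, then the rightmost poles of $\zeta_G(s)$ and $\zeta_N(s)$ have the same position and order. In particular $\alpha_G$ is determined by the $\mathbb{C}$-Mal'cev completion of $N$ alone.
\end{coro}

For virtually nilpotent groups we can say more.

\begin{thm}\label{T3}
Let $S:\SES$ be exact, with $N$ a non-trivial $\tau$-group and $F$ finite, and let $d=\dim V$.
\begin{enumerate}[I.]
\item $\alpha_G=\alpha_N+1$ if and only if $S$ has an inversion and $\alpha_N=d$.
\item Suppose that $N$ has class at most $2$, or that $|F|$ is prime to $30$, or that $G^\ab$ is infinite. Then
\begin{equation}\label{formula}
\alpha_G=\begin{cases}\max\{\alpha_N,d+1\}&\text{if $S$ has an inversion,}\\ \alpha_N&\text{otherwise.}\end{cases}
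\end{equation}
\end{enumerate}
\end{thm}

Explicit computations in low dimensions can be found in \cite{dSMS} and \cite{Su3}. The right side of \eqref{formula} is always a lower bound for $\alpha_G$. We expect equality for every virtually nilpotent group, but we have not proved it. We also leave open whether $\alpha_G$ is rational for all PSG-groups.

\section{Subgroups of finite extensions}

\noindent This section contains the proof of Theorem \ref{T2}. We first bound the number of classes of complements, and then count subgroups along a homomorphism onto $\Z$. Normalizers are written $\Nor_N(B)$. The letter $C$ denotes constants that do not depend on the subgroups being counted.

\subsection{Preliminaries}

\begin{lemma}\label{compl}
Let $\Gamma$ be virtually soluble of finite rank and let $c\in\mathbb{N}$. There is a constant $C$ such that, if $E$ is a finite section of $\Gamma$ and $A\lhd E$ has index at most $c$, then the complements of $A$ in $E$ form at most $C$ conjugacy classes under $A$.
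\end{lemma}
\begin{proof}
The soluble radical of $A$ has bounded index and bounded derived length. We use induction on this length. If it is zero, then $E$ has bounded order. Otherwise let $A_1$ be the last non-trivial term of the derived series of the radical. The images of the complements in $E/A_1$ form boundedly many classes. The complements with a given image form $|H^1(E/A,A_1)|$ classes under $A_1$. This cohomology group has exponent at most $c$ and rank at most $c$ times that of $\Gamma$.
\end{proof}

\begin{lemma}\label{fibre}
Let $\Gamma$ be virtually soluble of finite rank and let $M\lhd\Gamma$ have finite index. There is a constant $C$ such that, for each $B\leq M$ of finite index, the subgroups $U\leq\Gamma$ with $U\cap M=B$ form at most $C$ conjugacy classes under $\Nor_M(B)$. In particular there are at most $C[\Nor_M(B):B]$ of them.
\end{lemma}
\begin{proof}
There are finitely many possibilities for $UM$, and $U/B$ is a complement of $\Nor_M(B)/B$ in $\Nor_{UM}(B)/B$. Apply Lemma \ref{compl}.
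\end{proof}

Hence the map $U\mapsto U\cap N$ has bounded fibres on the normal subgroups of finite index in $G$. This proves part III of Theorem \ref{T2}.

The next count is elementary. For direct products it appears in \cite[Exercise 5.13]{St}.

\begin{lemma}\label{cyclic}
Let $\Gamma=\Gamma_0\rtimes\langle t\rangle$ be finitely generated, with $t$ of infinite order, and let $B_0\leq\Gamma_0$ have finite index. Subgroups $U$ with $U\cap\Gamma_0=B_0$ and $[\Gamma:U\Gamma_0]=k$ exist if and only if $t^k$ fixes the $\Gamma_0$-class of $B_0$, and then there are $[\Nor_{\Gamma_0}(B_0):B_0]$ of them. Consequently
\[a_n(\Gamma)=\sum_{mk=n}m\,c_\Gamma(m,k),\]
where $c_\Gamma(m,k)$ counts the classes of subgroups of index $m$ in $\Gamma_0$ that are fixed by $t^k$.
\end{lemma}
\begin{proof}
The subgroups in question are the groups $B_0\langle xt^k\rangle$ with $x\in\Gamma_0$ and $xt^k$ normalizing $B_0$. Such elements $x$, if there are any, form a coset of $\Nor_{\Gamma_0}(B_0)$. Two of them give the same subgroup exactly when they lie in the same coset $B_0x$.
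\end{proof}

\subsection{Groups with infinite abelianization}

\begin{proof}[Proof of Theorem \ref{T2}, part I]
Write $G=G_0\rtimes\langle t\rangle$ with $t$ of infinite order. Put $N_0=N\cap G_0$ and $f=[G_0:N_0]$, and write $N=N_0\rtimes\langle y\rangle$.

Consider a class of subgroups of index $m$ in $G_0$ that is fixed by $t^k$. It is fixed by $y^k$ and is a union of at most $f$ classes under $N_0$, so each of these is fixed by $y^{f!k}$. Choose a member $U$. Then $U\cap N_0$ has index $m/j$ in $N_0$ for some $j\mid f$, and its $N_0$-class is fixed by $y^{f!jk}$. By Lemma \ref{fibre}, each $N_0$-class arises in this way at most $C$ times. Lemma \ref{cyclic} gives
\[a_n(G)\leq C\sum_{j\mid f}\ \sum_{\substack{mk=n\\ j\mid m}}m\,c_N(m/j,f!jk)\leq Cf^2a_{f!n}(N).\]
Since also $a_n(N)\leq a_{|F|n}(G)$, the two abscissae are equal.
\end{proof}

The space $G_K^\ab\otimes\Q$ is isomorphic to the fixed space $V^K$. Applying the result to $G_K$, we get
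\begin{equation}\label{fixed}
V^K\neq0\quad\Longrightarrow\quad\alpha_{S,K}\leq\alpha_N.
\end{equation}

\subsection{Non-scalar automorphisms}
For $B\leq N$ put $\nu(B)=[\Nor_N(B):B]$. For $g\in G$ let $\Fix_n(g)$ be the set of subgroups of index $n$ in $N$ that are normalized by $g$.

\begin{lemma}\label{nonscalar}
Suppose that $g$ does not act on $V$ as a scalar. For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$ and the coset $gN$, such that
\[\sum_{B\in\Fix_n(g)}\nu(B)\leq Cn^\varepsilon\sum_{\kappa\mid n}\kappa\,a_{n/\kappa}(N).\]
\end{lemma}
\begin{proof}
As a $\langle g\rangle$-module, $V$ has a quotient which is either a cyclotomic field of degree at least $2$, or a plane on which $g$ has eigenvalues $1$ and $-1$. Let $\theta:N\to W$ be the surjection onto the image of $N$ in this quotient.

The lattice $W$ has $O(n^\varepsilon)$ invariant sublattices $X$ of index dividing $n$, and all its invariant sublattices of finite index fall into finitely many isomorphism classes of modules. In the first case this is because they are fractional ideals. In the second it is because $2X\subseteq X^+\oplus X^-\subseteq X$, where $X^\pm$ are the eigenlattices. So there is a constant $c$ such that each $X$ has a direct summand $X_0$ of corank one with $[X:X_0+gX_0]\leq c$.

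Fix $X$ and $X_0$, and let $N_0=\theta^{-1}(W\cap\Q X_0)$. Then $N/N_0\cong\Z$. Consider a non-empty set of the form
\[\mathcal{B}=\{B\in\Fix_n(g):\theta(B)=X,\ B\cap N_0=B_0\}.\]
The group $B_1=\langle B_0,gB_0g^{-1}\rangle$ is a normal subgroup of index at most $c$ in every $B\in\mathcal{B}$, since it contains $B\cap\ker\theta$ and has image $X_0+gX_0$. Put
\[R=\theta^{-1}(X)\cap\Nor_N(B_0)\cap\Nor_N(B_1),\qquad D=R\cap\ker\theta.\]
For $B\in\mathcal{B}$ we have $R=BD$ and $B\cap DB_1=B_1$. By Lemma \ref{compl}, applied to $R/B_1$, the set $\mathcal{B}$ meets at most $C$ conjugacy classes under $D$. Both $D$ and $\Nor_N(B)$ lie in $\Nor_N(B_0)$, so the $D$-class of $B$ has at most $[\Nor_N(B_0):\Nor_N(B)]$ members. Therefore
\[\sum_{B\in\mathcal{B}}\nu(B)\leq C\kappa\,[\Nor_{N_0}(B_0):B_0],\qquad\text{where }\kappa=[\Nor_N(B_0)N_0:\theta^{-1}(X)N_0].\]
By Lemma \ref{cyclic}, $N$ has $[\Nor_{N_0}(B_0):B_0]$ subgroups of index $n/\kappa$ that meet $N_0$ in $B_0$. Different groups $B_0$ give different subgroups. Summing over $B_0$ and then over $X$ proves the lemma.
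\end{proof}

\begin{proposition}\label{half}
If $K\leq F$ does not act on $V$ by scalars, then $\alpha_{S,K}\leq\alpha_N+\frac12$.
\end{proposition}
\begin{proof}
Choose $g\in G_K$ that is not scalar on $V$. By Lemma \ref{fibre}, the $n$-th coefficient of $\zeta_{S,K}(s)$ is at most $C\sum\nu(B)$, where $B$ runs over the subgroups of index $n$ in $N$ normalized by some element of $gN$. The terms with $\nu(B)\leq\sqrt n$ add up to at most $\sqrt n\,a_n(N)$.

For each $B$ in the sum, the elements $x\in N$ with $B\in\Fix_n(gx)$ form a coset of $\Nor_N(B)$. Their proportion in a suitable finite quotient of $N$ is $\nu(B)/n$. Averaging over this quotient, we obtain
\[\sum_{\nu(B)>\sqrt n}\nu(B)=\operatorname*{avg}_x\sum_{\substack{B\in\Fix_n(gx)\\ \nu(B)>\sqrt n}}n\leq\sqrt n\,\operatorname*{avg}_x\sum_{B\in\Fix_n(gx)}\nu(B).\]
Lemma \ref{nonscalar} now gives $\zeta_{S,K}(s)\leq C\zeta(s-\frac32-\varepsilon)\zeta_N(s-\frac12-\varepsilon)$ for real $s$, where $\zeta$ is Riemann's series. As $\alpha_N\geq\dim V\geq2$, the right side converges for $s>\alpha_N+\frac12+\varepsilon$.
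\end{proof}

If $S$ has no inversion, then $V\neq0$ and every $K$ that acts by scalars acts trivially. So part II of Theorem \ref{T2} follows from \eqref{decomp}, \eqref{fixed} and Proposition \ref{half}.

\section{Groups with Eulerian zeta functions}

\noindent Here we prove Theorem \ref{T1}. If $\zeta_G^*(s)$ is Eulerian, the numbers $a^*_{kp^j}(G)$, with $p$ large and prime to $k$, are entries of a matrix of finite rank. We compute them when $p$ is large compared with $k$, and then show that they exceed the predicted value for a suitable multiple $k$ of $p-1$. The last subsection treats the dilation groups.

\subsection{Weights}
Let $G$ be a PSG-group of rank $\rho$. It is virtually a residually finite soluble minimax group. Hence it has a normal subgroup $N$ of finite index which is an extension of a torsion-free nilpotent minimax group, normal in $G$, by a free abelian group \cite[Chapter 5]{LR}. The action of $N$ on the rational Lie algebra of the nilpotent group is triangularizable over $\overline{\Q}$. After shrinking $N$, its eigenvalues generate a torsion-free group.

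Let $A/N'$ be the torsion subgroup of $N^\ab$. Then $A$ is torsion-free nilpotent and normal in $G$, and $N/A\cong\Z^r$ with $r\geq1$. Let $L$ be the rational Lie algebra of $A$ and let $Y=L/[L,L]$. The eigencharacters $\lambda:N/A\to\overline{\Q}^\times$ of $N$ on $L$ are called \emph{weights}. They are permuted by $G$ and are products of weights of $Y$. If all weights of $Y$ are trivial, then $N$ is nilpotent.

\begin{lemma}\label{dil}
Let $A\rtimes\langle z\rangle$ be finitely generated, with $A$ torsion-free abelian of rank $d\geq1$. If $z$ has a single eigenvalue $q\neq\pm1$ on $A\otimes\Q$, then $A\cong\Z[q,q^{-1}]^d$, and $A\rtimes\langle z^e\rangle$ is a dilation group for some $e\geq1$.
\end{lemma}
\begin{proof}
The number $q$ is rational, say $q=a/b$ in lowest terms. The identity $(bz-a)^d=0$ shows that $A=pA$ for all primes $p\mid ab$, so $A$ is a module over $\Z[q,q^{-1}]$. It is finitely generated over $\Z[z,z^{-1}]$, and $z^{\pm1}$ are integral over $\Z[q,q^{-1}]$. Hence $A$ is free of rank $d$ over this ring. Finally, some power of the unipotent matrix $q^{-1}z$ has integer entries.
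\end{proof}

The closure of $A$ in the profinite completion $\widehat G$ is the product $\prod_\ell A_\ell$ of the pro-$\ell$ completions of $A$, because every $G/A^m$ is virtually polycyclic and hence residually finite.

Let $p$ split completely in the field generated by the values of the weights, and embed this field in $\Q_p$. For all but finitely many such $p$ the following hold, and we then call $p$ \emph{good}:
\begin{itemize}
\item[(i)] $p\nmid[G:N]$;
\item[(ii)] $A_p=\exp L_p$ for a Lie lattice $L_p\subseteq L\otimes\Q_p$, and the Lazard correspondence applies;
\item[(iii)] the weights take values in $\Z_p^\times$, and distinct characters among $1$ and the weights have distinct reductions modulo $p$.
\end{itemize}
For good $p$, the group $\Gamma=\widehat G/\prod_{\ell\neq p}A_\ell$ has a normal Sylow $p$-subgroup $P$, which is an extension of $A_p$ by $\Z_p^r$. Put $T=P/\Phi(P)$.

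Let $U\leq G$ have finite index prime to $p$. The closure $\overline U$ of its image in $\Gamma$ contains $P$. By the Schur--Zassenhaus theorem we can write
\[\overline U=P\rtimes H,\qquad\overline{UN}=P\rtimes H^+,\qquad\overline N=P\rtimes H_1,\qquad H^+=HH_1.\]
The abelian pro-$p'$ group $H_1$ acts diagonally on $L_p$, through the Teichm\"uller lifts of the reduced weights. So it acts diagonally on $T$, through reduced weights and the trivial character. The trivial character occurs at least $r$ times. Every non-trivial weight of $Y$ occurs too. Indeed, its component in $A_p/\Phi(A_p)$ has non-zero $P$-coinvariants, and in the exact sequence
\[H_2(\Z_p^r,\Fp)\to(A_p/\Phi(A_p))_P\to T\]
the group $H_1$ acts trivially on the first term.

We say that $p$ \emph{separates} $U$ if the reductions in (iii) stay distinct on $U\cap N$. The values of the weights generate a torsion-free group, so each $U$ is separated by all large good primes. In that case $H\cap H_1$ and $H_1$ have the same eigenspaces, and we obtain:
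\begin{itemize}
\item[(S)] If $p$ separates $U$, then every $H$-invariant subspace of $T$ and every $H$-invariant sublattice of $L_p$ is $H^+$-invariant. If moreover $H$ acts trivially on a quotient of $T$, then so does $H^+$.
\end{itemize}

\subsection{Local counts}
Let $c^{\leq}(U,p^j)$ be the number of open subgroups of index $p^j$ in $\overline U$. For $U\lhd G$, let $c^\lhd(U,p^j)$ be the number of these that are normal in $\Gamma$. When $*=\lhd$, the subgroups $U$ below are taken to be normal.

A good prime $p$ is \emph{admissible} for $k\in\mathbb{N}$ if it divides neither $k$ nor $|\GL_\rho(\mathbb{F}_\ell)|$ for any prime $\ell\mid k$.

\begin{lemma}\label{adm}
If $p$ is admissible for $k$, then $a^*_{kp^j}(G)=\sum_{[G:U]=k}c^*(U,p^j)$ for all $j$. Infinitely many good primes $p$ are admissible for $[G:N](p-1)^r$.
\end{lemma}
\begin{proof}
The open subgroups of $\widehat G$ of index dividing $kp^j$ contain $\prod_{\ell\nmid kp}A_\ell$, so we work in the quotient $\Gamma'$ by this product. Let $R=\prod_{\ell\mid k}A_\ell$, so that $\Gamma'/R=\Gamma$. A Sylow $p$-subgroup $P'$ of $\Gamma'$ acts trivially on $A_\ell/\Phi(A_\ell)$ for $\ell\mid k$, and so centralizes $R$. Since $P'R$ is normal, so is $P'$. Hence a subgroup $B$ of index $kp^j$ lies in a unique subgroup $U$ of index $k$, namely $BP'$, and $U$ is normal if $B$ is. Also $B$ contains the normal pro-$p'$ subgroup $U\cap R$ of $U$. The formula follows.

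Suppose that a large good prime $p\leq x$ is not admissible for $[G:N](p-1)^r$. Then $p-1=\ell m$ with $\ell$ prime, $m\geq2$, and $\ell^i\equiv1\pmod p$ for some $1\leq i\leq\rho$. As $\ell m\equiv-1$, also $m^{2i}\equiv1$. So $p$ divides $y^{2i}-1$ for some integer $2\leq y\leq\sqrt x$. There are $O(\sqrt x\log x)$ such primes, whereas the good primes have positive density by Chebotarev's theorem.
\end{proof}

\begin{proposition}\label{excess}
Suppose that $G$ is not virtually nilpotent. If $*={\leq}$, suppose also that $G$ is not virtually a dilation group. Then there is a set $J\subseteq\mathbb{N}$ such that the following hold for every good prime $p$.
\begin{enumerate}[(a)]
\item If $p\nmid[G:U]$ and $j\in J$, then $c^*(U,p^j)\geq c^*(UN,p^j)$, with equality if $p$ separates $U$.
\item For $U=AN^{p-1}$ the inequality is strict for some $j\in J$.
\end{enumerate}
\end{proposition}
\begin{proof}
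By hypothesis $Y$ has a non-trivial weight, so $H_1$ acts non-trivially on $T$. For the normal subgroup $U$ in (b) we have $H^+=H_1$, and $H=H_1^{p-1}$ acts trivially on $T$ and on $L_p$.

\emph{Case 1: $*=\lhd$.} Take $J=\mathbb{N}$. The subgroups counted by $c^\lhd(U,p^j)$ are the groups $BH$, where $B\lhd\Gamma$ has index $p^j$ in $P$ and $H$ acts trivially on $P/B$. The last condition holds exactly when $H$ acts trivially on $P/B\Phi(P)$. So (a) follows from $H\leq H^+$ and (S). For (b) take $B=\Phi(P)$.

\emph{Case 2: $*={\leq}$, and either $r\geq2$ or $Y$ has two distinct non-trivial weights.} Take $J=\{1\}$ and write $[m]=(p^m-1)/(p-1)$. An $H$-invariant hyperplane of $T$ accounts for one subgroup of index $p$ in $\overline U$ if $H$ acts trivially on the quotient, and for $p$ subgroups otherwise. The same holds for $H^+$. Thus
\[c^{\leq}(UN,p)=[m_1]+p\sum_{\chi\neq1}[m_\chi],\]
where $m_\chi$ is the multiplicity in $T$ of $\chi:H^+\to\Fp^\times$. The equality in (a) follows from (S).

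When we pass from $H^+$ to $H$, the contribution of a hyperplane can drop only if its character $\chi\neq1$ is trivial on $H$. Suppose that such a $\chi$ occurs. Its restriction to $H_1$ is the reduction of a weight $\lambda\neq1$, and $\lambda$ is fixed by $UN$ because of (iii). The image of $\lambda$ is free abelian, so there is a $UN$-invariant surjection $N/A\to\Z$. Hence $m_1\geq1$. Summing over these characters $\chi$, we have
\begin{equation}\label{merge}
\Big[m_1+\sum m_\chi\Big]=[m_1]+p^{m_1}\Big[\sum m_\chi\Big]\geq[m_1]+p\sum[m_\chi],
\end{equation}
which proves (a). In (b) all non-trivial characters of $T$ take part in \eqref{merge}. The inequality is strict because $m_1\geq2$ or there are at least two of them.

\emph{Case 3: $*={\leq}$, $r=1$, and $Y$ has exactly one non-trivial weight $\lambda$.} Write $N=A\rtimes\langle z\rangle$. Since $N^\ab\otimes\Q\cong\Q\oplus Y/(z-1)Y$, the trivial weight does not occur in $Y$. By Lemma \ref{dil}, $A$ is not abelian.

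The group $G$ fixes $\lambda$, so it centralizes $N/A$. By coprime action, $H^+$ centralizes some $t\in P$ that generates $P/A_p$ topologically. Then $\overline U=A_pH\rtimes\overline{\langle t\rangle}$. By Schur--Zassenhaus, the classes of subgroups of index $p^i$ in $A_pH$ correspond to the $H$-fixed classes of subgroups of index $p^i$ in $A_p$, and each of the latter has an $H$-invariant member. The argument of Lemma \ref{cyclic} gives
\[c^{\leq}(U,p^j)=\sum_{i+e=j}p^i\cdot\#\{\text{classes of index $p^i$ in $A_p$ fixed by $H$ and by $t^{p^e}$}\},\]
and likewise for $UN$ with $H^+$. So (a) holds with $J=\mathbb{N}$, by (S).

For (b) it is enough to find an open normal subgroup of $A_p$ that is not $H_1$-invariant, since it will be fixed by $t^{p^e}$ for large $e$. The Lie ring $L_p$ is graded as $\Lambda_1\oplus\Lambda_2\oplus\cdots$, where $\Lambda_i$ belongs to the weight $\lambda^i$, and $\Lambda_2\neq0$. Consider the ideals
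\[I=p\Lambda_1\oplus\Lambda_2\oplus\Lambda_3\oplus\cdots,\qquad I'=p^2\Lambda_1\oplus p\Lambda_2\oplus\Lambda_3\oplus\cdots.\]
As $[L_p,I]\subseteq I'$, every subspace of $I/I'$ defines an ideal. The group $H_1$ has two distinct eigencharacters on $I/I'$, so one of these ideals is not invariant.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T1}, parts I and II]
Let $G$ be as in Proposition \ref{excess}, and suppose that $\zeta_G^*(s)$ is Eulerian. Then there are finitely many functions $f_i,g_i$ such that
\[a^*_{kp^j}(G)=\sum_if_i(k)g_i(p^j)\]
for all $k$, all $j$, and all primes $p\nmid k$ beyond a fixed bound. For $N\leq D\leq G$, let $x_D(k)$ be the number of (normal) subgroups $U$ of index $k$ with $UN=D$. For good $p$ and $j\in J$ put
\[\Delta_{p,j}(k)=\sum_if_i(k)g_i(p^j)-\sum_Dx_D(k)c^*(D,p^j).\]
This is a linear form in the vector $v(k)=(f_i(k),x_D(k))_{i,D}$. Choose $k_1,\ldots,k_l$ such that every $v(k)$ is a linear combination of $v(k_1),\ldots,v(k_l)$.

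A large good prime $p$ is admissible for $k_1,\ldots,k_l$ and separates all subgroups of these indices. By Lemma \ref{adm} and Proposition \ref{excess}(a), each $\Delta_{p,j}$ then vanishes at $k_1,\ldots,k_l$, and hence at every $k$. But we may choose such a $p$ admissible for $k=[G:N](p-1)^r$, the index of $AN^{p-1}$. Then Lemma \ref{adm} and Proposition \ref{excess} give $\Delta_{p,j}(k)>0$ for some $j\in J$, a contradiction.
\end{proof}

\subsection{Finite extensions of dilation groups}
Sufficiency for virtually nilpotent groups is in \cite{Su1}, so only part III of Theorem \ref{T1} remains.

\begin{proof}[Proof of Theorem \ref{T1}, part III]
Take the normal core of a dilation subgroup of finite index. It has the form $A\rtimes\langle z_1\rangle$ of Lemma \ref{dil}. The subgroup $A$ is normal in $G$, being the preimage of the torsion of the abelianization. Since $z_1$ and $z_1^{-1}$ have different eigenvalues, $z_1$ is central in $Q=G/A$. So the torsion elements of $Q$ form a finite normal subgroup $Q_0$, and $Q/Q_0\cong\Z$. Passing to a power of $z_1$, we may assume that $A\rtimes\langle z_1\rangle$ is a dilation group.

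On $A/p^iA$, the element $z_1$ acts as a scalar times an element of $p$-power order. Therefore:
\begin{itemize}
\item[(P)] If $x\in\langle z_1\rangle$ and $p\nmid m$, then $x$ and $x^m$ preserve the same subgroups of $p$-power index in $A$.
\end{itemize}
Let $C\in\mathbb{N}$ be the constant of Lemma \ref{compl} for $G$ and $c=|Q_0|$. Put $z=z_1^{C!}$, $N=A\rtimes\langle z\rangle$ and $F=G/N$. In Steps 1 and 2 we may replace $G$ by $G_K$, and so assume that $K=F$.

\emph{Step 1: the Euler product.} Let $U$ have finite index with $UN=G$. Its image $R$ in $Q$ satisfies $R\langle z\rangle=Q$, so $R\lhd Q$ and $Q/R$ is cyclic, of order $k$ say. Let $k_p$ be the $p$-part of $k$ and let $R_p=R\langle z^{k_p}\rangle$. The map $R\mapsto(R_p)_p$ is a bijection onto the families of supplements of $\langle z\rangle$ of $p$-power index, almost all equal to $Q$.

Let $n(R,\Lambda)$ be the number of subgroups $U$ with image $R$ and $U\cap A=\Lambda$. It counts complements of $A/\Lambda$, so it is multiplicative over the primary components of $A/\Lambda$. To obtain
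\begin{equation}\label{euler}
\zeta_{S,F}(s)=\prod_p\sum_{R_p,\Lambda}n(R_p,\Lambda)\,[Q:R_p]^{-s}[A:\Lambda]^{-s},
\end{equation}
where $\Lambda$ has $p$-power index, it suffices to show that $n(R,\Lambda)=n(R_p,\Lambda)$ for such $\Lambda$.

By (P), $\Lambda$ is $R$-invariant if and only if it is $R_p$-invariant, and we may assume that it is. Put $M=A/\Lambda$. For $D\leq R_p\cap Q_0$, let $\mathcal{C}(D)$ be the set of $M$-classes of complements of $M$ in the extension of $M$ by $D$ induced by $G$. By Lemma \ref{cyclic},
\[n(R,\Lambda)=|M|\,|\mathcal{C}(R\cap Q_0)^{R}|,\qquad n(R_p,\Lambda)=|M|\,|\mathcal{C}(R_p\cap Q_0)^{R_p}|.\]
The group $R\cap Q_0$ is normal in $R_p\cap Q_0$, with index prime to $p$. Applying Schur--Zassenhaus in the normalizer of a complement, modulo that complement, we see that restriction is a bijection from $\mathcal{C}(R_p\cap Q_0)$ to $\mathcal{C}(R\cap Q_0)^{R_p\cap Q_0}$. So we need only show that $R$ and $R_p$ have the same fixed points on $\mathcal{C}(R\cap Q_0)$.

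This set has at most $C$ elements. Write $C!=p^ab$ with $p\nmid b$. By (P), $x=z_1^{p^ak_p}$ preserves $\Lambda$, so it permutes the set, and $x^{C!}$ acts trivially. Thus $z^{k_p}=x^b$ acts with $p$-power order. It therefore has the same fixed points as $z^k\in R$, which proves \eqref{euler}.

\emph{Step 2: large primes.} Write $Q=Q_0\rtimes\langle y\rangle$, and let $y=y_sy_u$ be the Jordan decomposition on $A\otimes\Q=\Q^d$. The matrix $y_s^{|F|}$ is scalar. For large $p$ the only $R_p$ of index $p^v$ is $Q_0\langle y^{p^v}\rangle$, and $n(R_p,\Lambda)=[A:\Lambda]$ for every invariant $\Lambda$. A lattice in $\Z_p^d$ is $R_p$-invariant exactly when it is preserved by $Q_0$, $y_s$ and $p^v\log y_u$.

Describe lattices as the row spans of upper triangular matrices $\mathbf{t}$, as in \cite{GSS}. The $p$-factor of \eqref{euler} becomes
\[(1-p^{-1})^{-d-1}\int|x|_p^{s-1}\prod_{i=1}^d|t_{ii}|_p^{s-1-i}\,dx\,d\mathbf{t}.\]
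The domain consists of the integral pairs $(x,\mathbf{t})$ such that $\det\mathbf{t}$ divides every entry of $\mathbf{t}g\operatorname{adj}(\mathbf{t})$, for $g\in Q_0\cup\{y_s,x\log y_u\}$. This is a normalized cone integral in the variable $s-d-1$. Finitely many primes can be removed from its Euler product by adding a condition $v_p(m)\leq v_p(1)$.

\emph{Step 3: continuation.} Let $z$ act as $qu$, and consider the $\tau$-group $N^\natural=\Z^d\rtimes_u\Z$. By Lemma \ref{cyclic} and (P), $\zeta_N(s)$ is an Euler product with the same factors as $\zeta_{N^\natural}(s)$, except at the primes inverted in $\Z[q,q^{-1}]$, where the factor is $(1-p^{-s})^{-1}$. By \cite{dSG}, $\alpha_N=\alpha_{N^\natural}$ is rational and exceeds the abscissa of every local factor of $\zeta_N(s)$.

Since $G^\ab$ is infinite, Theorem \ref{T2} gives $\alpha_G=\alpha_N$. It also bounds the coefficient of $p^{-is}$ in $\zeta_{S,K}(s)$ by a constant times $a_{mp^i}(N)$, for a fixed $m$. So the finitely many local factors left out in Step 2 converge on some half-plane $\Re(s)>\alpha_G-\delta$. The product of the others has abscissa at most $\alpha_G$, and \cite{dSG} applies to it. By \eqref{decomp}, $\zeta_G(s)$ continues past the line $\Re(s)=\alpha_G$ and is holomorphic on that line away from $\alpha_G$. By Landau's theorem $\alpha_G$ is a singularity, hence a pole.
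\end{proof}

\section{The abscissa of a virtually nilpotent group}

\noindent In this section $N$ is a non-trivial $\tau$-group of Hirsch length $h$, and we prove Theorem \ref{T3}. We first reduce to counting $K$-invariant subgroups of a pro-$p$ group. We shall use the bounds $\alpha_N\geq d$ and $\alpha_N\geq h/6$. The first holds because $N$ maps onto $\Z^d$, and the second is \cite[Theorem 5.6.6]{LS}.

\subsection{Invariant subgroups}
Fix $K\leq F$. Write $\zeta_{S,K}(s)=\sum b_nn^{-s}$ and $\alpha=\alpha_{S,K}$.

\begin{lemma}\label{dominant}
For each $n\geq1$ we have $b_{p^n}=O_n(p^{\alpha n-1})$. For some $n\geq1$ we have $b_{p^n}\gg p^{\alpha n-1}$ for all large primes $p$ that split completely in a certain number field.
\end{lemma}
\begin{proof}
We use the explicit formula for cone integrals in \cite[Sections 3 and 4]{dSG}; see also \cite[Section 2]{Su2}. For large $p$ it expresses the local factor as a finite sum of terms
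\[\gamma(p)\prod_{j\in I}\frac{p^{B_j-A_js}}{1-p^{B_j-A_js}},\]
with integers $A_j\geq0$ and $B_j$ independent of $p$, where $B_j\leq-1$ if $A_j=0$. Each $j$ also occurs in a term with $I=\{j\}$, and $\alpha=\max_{A_j>0}(B_j+1)/A_j$. The coefficients $\gamma(p)\geq0$ are normalized numbers of points on non-empty varieties. By the Lang--Weil estimate they are bounded above, and they are bounded away from zero at large primes that split completely in a field of definition of the components. As $B_j\leq\alpha A_j-1$ for all $j$, the first claim follows. For the second take $n=A_j$, where $j$ attains the maximum.
\end{proof}

Fix such an $n$. From now on $p$ is large and splits completely in this field and in the field of $|F|$-th roots of unity. These primes have positive density. So if the product of their local factors converges at a real point $s$, then $\alpha\leq s$.

Let $P$ be the pro-$p$ completion of $N$. By Schur--Zassenhaus, the corresponding completion of $G_K$ is $P\rtimes K$, and its subgroups of $p$-power index are the conjugates of the groups $BK$, with $B\leq P$ open and $K$-invariant. Counting pairs formed by such a subgroup and a conjugate of $K$ inside it, in a finite quotient, gives
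\begin{equation}\label{weight}
b_{p^n}=\sum_Bw(B),\qquad w(B)=\frac{[P:B]}{[P^K:B^K]}.
\end{equation}
Here and below $B$ runs over the invariant subgroups of index $p^n$. The same formula holds for every exponent in place of $n$.

Put $X_B=\Nor_P(B)/B$. By coprime action, the invariant conjugates of $B$ form one orbit under $P^K$. Hence the number of all conjugates of $B$, divided by the number of invariant ones, is $w(\Nor_P(B))=w(B)/[X_B:X_B^K]$. With Lemma \ref{dominant} for $N$, this yields
\begin{equation}\label{conj}
\sum_B\frac{w(B)}{[X_B:X_B^K]}\leq a_{p^n}(N)=O(p^{\alpha_Nn-1}).
\end{equation}

If $K$ is generated by an inversion, then all maximal subgroups of $P$ are invariant and have $w=p$. So $b_p\geq p^d$ and $\alpha_{S,K}\geq d+1$. This shows that the right side of \eqref{formula} is always a lower bound for $\alpha_G$.

\begin{proof}[Proof of Theorem \ref{T3}, part I]
The conditions are sufficient by this lower bound, since $\alpha_G\leq\alpha_N+1$.

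Conversely, let $\alpha_{S,K}=\alpha_N+1$. By \eqref{fixed} and Proposition \ref{half}, the image of $K$ in $\GL(V)$ is $\{\pm1\}$. So $K$ acts on $P/\Phi(P)$, and hence on $P$, through a group of order $2$. By \eqref{conj}, the terms of \eqref{weight} with $[X_B:X_B^K]<p^n$ add up to $O(p^{\alpha n-2})$. In the other terms $B$ is normal and $P/B$ has a fixed-point-free automorphism of order $2$, so $P/B$ is abelian. There are $O(p^{(d-1)n})$ such subgroups, each with $w(B)=p^n$. Lemma \ref{dominant} gives $(\alpha_N+1)n-1\leq dn$, whence $\alpha_N\leq d$.
\end{proof}

\subsection{Groups of class two}

\begin{proposition}\label{classtwo}
Let $N$ have class at most $2$. Then $\alpha_{S,K}\leq\max\{\alpha_N,d+1\}$. If the image of $K$ in $\GL(V)$ is not $\{\pm1\}$, then $\alpha_{S,K}\leq\alpha_N$.
\end{proposition}
\begin{proof}
By \eqref{fixed} we may assume that $V^K=0$. As a $K$-module, the Lie ring of $P$ is $V_p\oplus Z$, where $Z$ is the derived subring and $V_p\cong\Z_p^d$. As in \cite[Section 6]{GSS}, an open subring is given by lattices $X\subseteq V_p$ and $Y\subseteq Z$ with $[X,X]\subseteq Y$, together with a homomorphism from $X$ to $M=Z/Y$. Hence the local factors are
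\begin{align*}
\zeta_{N,p}(s)&=\sum_{X,Y}[V_p:X]^{-s}|M|^{d-s},\\
\zeta_{S,K,p}(s)&=\sum_{X,Y\text{ invariant}}[V_p:X]^{1-s}\,|\Hom_K(V_p,M)|\,[M:M^K]\,|M|^{-s}.
\end{align*}
We used \eqref{weight} and the fact that every invariant lattice in $V_p$ is isomorphic to $V_p$.

Fix an invariant $Y$. Let $X'$ be maximal among all lattices in $V_p$, invariant or not, with $[X',X']\subseteq Y$. We claim that
\begin{equation}\label{iso}
[V_p:X']\,|\Hom_K(V_p,M)|\,[M:M^K]\leq|M|^d.
\end{equation}
Write $M=\bigoplus M_\chi$ as a sum of isotypic components, and let $m_\chi$ be the multiplicity of the irreducible character $\chi$ in $V$. Then $|\Hom_K(V_p,M_\chi)|=|M_\chi|^{m_\chi/\chi(1)}$. Put $c_\chi=d-m_\chi$ if $\chi$ is linear, and $c_\chi=d$ otherwise. For linear $\chi$, the $\chi$-component of $V_p$ lies in the radical of the bracket $V_p\times V_p\to M_\chi$, because $V^K=0$. So in all cases the quotient of $V_p$ by this radical has rank at most $c_\chi$.

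Split each $M_\chi$ into cyclic groups. A cyclic summand of order $p^e$ gives an alternating form on $V_p$. The quotient by its radical is isomorphic to $D\times D$ for some group $D$ of order at most $p^{e\lfloor c_\chi/2\rfloor}$, and its maximal isotropic lattices have index $|D|$. By maximality, $X'$ is an intersection of such lattices, one for each summand. Thus $[V_p:X']\leq\prod|M_\chi|^{\lfloor c_\chi/2\rfloor}$.

The trivial character therefore contributes at most $|M_1|^{d/2}$ to \eqref{iso}. For $\chi\neq1$ with $M_\chi\neq0$ we need
\[\lfloor c_\chi/2\rfloor+m_\chi/\chi(1)+1\leq d.\]
If $\chi$ is linear, this holds because $c_\chi\geq1$, as $M_\chi$ is generated by brackets. If $\chi(1)\geq2$, then $m_\chi/\chi(1)\leq d/4$. Also $d\geq3$, since $Z$ is a quotient of $\bigwedge^2V_p$, and so $\lfloor d/2\rfloor+d/4+1\leq d$. This proves \eqref{iso}.

The invariant sublattices of $V_p$ are counted by
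\[\eta_p(s)=\prod_\chi\prod_{i=0}^{m_\chi-1}(1-p^{i-\chi(1)s})^{-1}.\]
For real $s\geq1$, the sum of $[V_p:X]^{1-s}$ over the invariant $X\subseteq X'$ is at most $[V_p:X']^{1-s}\eta_p(s-1)$. Every $X$ that occurs with $Y$ lies in some $X'$. So \eqref{iso} gives
\[\zeta_{S,K,p}(s)\leq\eta_p(s-1)\zeta_{N,p}(s).\]
It follows that $\alpha_{S,K}\leq\max\{\alpha_N,1+\max_\chi m_\chi/\chi(1)\}$. The second entry is at most $d+1$, and it is at most $d\leq\alpha_N$ unless $K$ acts on $V$ by scalars.
\end{proof}

\subsection{Extensions of order prime to 30}

\begin{proposition}\label{thirty}
If $|K|$ is prime to $30$, then $\alpha_{S,K}\leq\alpha_N$.
\end{proposition}
\begin{proof}
Suppose that $\alpha>\alpha_N$. We show that $b_{p^n}=o(p^{\alpha n-1})$, which contradicts Lemma \ref{dominant}. By \eqref{conj}, this estimate holds for the sum of the terms of \eqref{weight} in which $K$ acts trivially on $X_B$.

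For any other $B$, choose an invariant subgroup $X=B^+/B$ of $X_B$ that is minimal subject to $K$ acting non-trivially. We check that $X$ is an irreducible $\Fp K$-module. By minimality and coprime action, $X=[X,K]$, the module $X/\Phi(X)$ is non-trivial and irreducible, and $K$ centralizes $\Phi(X)$. So $\Phi(X)$ is central in $X$. Commutation is then an invariant bilinear map on $X/\Phi(X)$. It vanishes, because $|K|$ is odd and $\Fp$ is a splitting field, so that no non-trivial irreducible module is self-dual. Thus $X$ is abelian, and $\Phi(X)\leq X^K=1$.

A non-trivial irreducible character of $K$ has degree at least $7$ or has at least $6$ Galois conjugates. So its multiplicity in a rational representation is at most one sixth of the dimension. Let $m\geq1$ be the multiplicity of $X$ in $B^+/\Phi(B^+)$. The character of $K$ on the Lie algebra of $P$ is rational, being that of its action on the lower central factors of $N$. Hence $m\leq h/6<\alpha$. If $B^+=P$, then $m\leq d/6$, and so $m+1\leq d<\alpha$.

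Let $|X|=p^x$. Then $w(B)=p^xw(B^+)$. Given $B^+$ and the isomorphism type of $X$, there are $(p^m-1)/(p-1)$ choices for $B$. By Lemma \ref{dominant}, the terms with given $m$ and $X$ add up to
\[O(p^{\alpha(n-x)+m+x-2})\quad\text{if }x<n,\qquad O(p^{m+x-1})\quad\text{if }x=n.\]
Since $\alpha-1+x\leq\alpha x$, both exponents are smaller than $\alpha n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, part II]
The lower bound was proved above, and $\alpha_G=\max_K\alpha_{S,K}$ by \eqref{decomp}. In the three cases the upper bound is given by Proposition \ref{classtwo}, Proposition \ref{thirty} and part I of Theorem \ref{T2}.
\end{proof}

\end{document}
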